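\documentclass[preprint,aps,amsmath,amssymb]{revtex4}
\begin{document}

\title{Tunneling times in field ionization with an arbitrary oscillator environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The tunneling of an electron out of a screened atom in an electric field is
studied with the environment described by oscillators of arbitrary spectrum and
coupling strength, in place of a phenomenological friction. We work at zero
temperature and to leading semiclassical order. Every such environment is shown to
lengthen the traversal time, which is the reverse of the behaviour known for
rectangular barriers. The energy lost is positive and smaller than the ionization
energy $I_p$, and smaller than $I_p/3$ for Ohmic friction of any strength.
Ohmic friction reduces the average dwell time, but only by a factor which stays
bounded as the barrier widens, whereas the phenomenological model drives this time
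to zero. For the triangular barrier, a closed formula gives the traversal time at
all values of the friction to within a factor $9/8$.
\end{abstract}

\maketitle

\section{Introduction}
How long a particle stays under a barrier is an old question with several
inequivalent answers \cite{hauge}. Attoclock experiments \cite{landsman,sainadh} and
Larmor clock experiments \cite{ramos} have brought it into the laboratory. Two time
concepts will concern us here. We use atomic units, write $U(x)$ for the potential
minus the energy of the electron, place the turning points at $0$ and $x_2$, and set
$k=\sqrt{2U}$. The average dwell time of Smith \cite{smith} counts reflected and
transmitted particles together. Its JWKB form is
\begin{equation}\label{dwell}
\tau_D=\int_0^{x_2}\frac{dx}{k(x)}\,e^{-W_0(x)},\qquad W_0(x)=2\int_0^x k\,dx' .
\end{equation}
The traversal time of B\"uttiker and Landauer \cite{BL} refers to transmitted
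particles only, and governs the spin alignment in a Larmor clock \cite{buettiker}.
For the part of the barrier beyond a point $a$ it is
\begin{equation}\label{tau0}
\tau_0(a)=\int_a^{x_2}\frac{dx}{k(x)} .
\end{equation}

Lozano-G\'omez and Kelkar \cite{LK} evaluated $\tau_D$ numerically for helium, with
screening by the second electron and with friction. Friction was included by
lowering the energy throughout the barrier by
\begin{equation}\label{phen}
\Delta E_{\rm ph}=\gamma\int_0^{x_2}k\,dx ,
\end{equation}
where $\gamma$ was a free parameter of either sign. They found a large change in
$\tau_D$, and proposed that the other tunneling times be recalculated with screening
and dissipation.

Our aim is to obtain the effect of the environment on both times from a microscopic
model, for the screened barriers of Ref.~\cite{LK} and without an expansion in the
coupling. The main result, Eq.~(\ref{main}), is that the traversal time exceeds
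$\tau_0(a)$ for every $a$ and every oscillator bath. The energy loss is bounded in
Eqs.~(\ref{loss}) and (\ref{lossohm}), and the average dwell time in
Eq.~(\ref{dwellbound}). The model and its semiclassical treatment are set out in
Sec.~\ref{sec:model}. The inequalities involve no further approximation.

\section{Shape of the screened barrier}\label{sec:barrier}
At a distance $\rho$ from the nucleus in the direction of escape, the barrier in a
field $F$ is
\begin{equation}
U=I_p-F\rho-\Phi(\rho),
\end{equation}
where $\Phi$ and its derivatives vanish at infinity. The only property of the atom
we shall need is $\Phi'''<0$ from the inner turning point $\rho_1$ outwards. We now
verify it for the two helium potentials of Ref.~\cite{LK}, which extend those of
Ref.~\cite{pfeiffer}. They contain the ionic polarizability $\alpha=9/32$, the energy
$I_p\simeq0.904+0.55F^2$, and the screening function
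\begin{equation}
S(\rho)=\left(\frac1\rho+\frac1{2r_0}\right)e^{-\rho/r_0}.
\end{equation}
The derivatives of each factor in $S$ alternate in sign, so $S'''<0$. We consider
fields for which a barrier exists and $F\le0.4$. This includes the whole range of the
experiment \cite{landsman}.

\subsection{Barrier in spherical coordinates}
Along the field direction, $\Phi=1/\rho+S-\alpha F/\rho^2$, so that
\begin{equation}
-\Phi'''=\frac{6(\rho-4\alpha F)}{\rho^5}-S'''>0\qquad(\rho\ge4\alpha F).
\end{equation}
At $\rho=4\alpha F$ we have $U<I_p-2/(3F)<0$. This point lies in the atomic well, and
the barrier lies beyond it.

\subsection{Barrier in parabolic coordinates}
In the separated equation for the parabolic coordinate $\eta$, with $m=0$, we put
$\rho=\eta/2$. This gives a particle of unit mass and energy $-I_p$, with
\begin{equation}
\Phi=\frac{\beta_2}{\rho}+\frac1{8\rho^2}
-\frac{\alpha F}{\rho^2}\,e^{-3/(2\rho)}+\sigma S(\rho),
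\end{equation}
where $\beta_2=1-\sqrt{I_p/2}>0$. The parabolic potential of Ref.~\cite{LK} has
$\sigma=2$, direct transformation of the spherical screening term gives $\sigma=1$,
and the unscreened atom has $\sigma=0$. Our results hold for any $\sigma\ge0$. With
$z=3/(2\rho)$,
\begin{equation}
\rho^5\frac{d^3}{d\rho^3}\frac{e^{-z}}{\rho^2}=e^{-z}\left[z(z-6)^2-24\right]\ge-24 .
\end{equation}
Hence $-\Phi'''\ge6\beta_2/\rho^4+(3-24\alpha F)/\rho^5>0$.

In either coordinate system, integrating $\Phi'''<0$ inwards from infinity gives
$\Phi''>0$, $\Phi'<0$ and $\Phi>0$. In terms of $x=\rho-\rho_1\ge0$ we therefore have
$U(0)=0<U'(0)$ and
\begin{equation}\label{shape}
U'''>0,\qquad U''<0,\qquad U'>-F,\qquad U<I_p-Fx .
\end{equation}
What follows applies to any atom with these properties.

\section{Tunneling times with dissipation}
The microscopic theory of dissipative tunneling is due to Caldeira and Leggett
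\cite{CL}, who showed that a bath lowers the decay rate and bounded the exponent for
a cubic potential. Weiss {\it et al.} \cite{weiss} studied the energy lost in such a
decay and found it smaller than simple semiclassical estimates. The tunneling path
and its duration have been estimated or computed for particular potentials
\cite{hanggi,park,maile}. For rectangular barriers, dissipation was found to shorten
the traversal time \cite{konno,KLP}. A heat bath has recently been included in a
model of strong-field ionization yields \cite{boroumand}. We know of no earlier
result which fixes the sign of the change in tunneling time, or bounds the energy
loss, for an atomic barrier and a general bath.

\subsection{Coupling to the environment}\label{sec:model}
Following Ref.~\cite{CL}, we add to the Hamiltonian the term
\begin{equation}\label{Henv}
H_{\rm env}=\sum_j\left[\frac{p_j^2}{2m_j}+\frac{c_j}{2}(x-q_j)^2\right],
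\qquad \omega_j^2=c_j/m_j .
\end{equation}
The spring constants define a positive measure on $\omega>0$,
$dc=\sum_jc_j\delta(\omega-\omega_j)d\omega=2J(\omega)d\omega/(\pi\omega)$, where $J$
is the spectral density. It may be discrete or continuous, subject only to
\begin{equation}\label{uv}
0<\int\frac{dc}{1+\omega^{3/2}}<\infty .
\end{equation}
Ohmic friction, with the classical force $-\gamma\dot x$, corresponds to
$dc=(2\gamma/\pi)d\omega$.

At zero temperature, eliminating the oscillators leaves the imaginary-time action
\begin{equation}\label{action}
{\cal A}[x]=\int dt\left[\tfrac12\dot x^2+U(x)+\tfrac12x\,Kx\right],
\end{equation}
where
\begin{equation}
Kx=\int dc\,(x-q_\omega),\qquad
q_\omega(t)=\frac\omega2\int ds\,e^{-\omega|t-s|}x(s).
\end{equation}
In Fourier space $K$ multiplies by $\tilde K(\nu)=\int dc\,\nu^2/(\nu^2+\omega^2)\ge0$.
In the Ohmic case $\tilde K=\gamma|\nu|$.

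To leading semiclassical order the ionization rate is proportional to $e^{-B}$, where
$B$ is the action of a stationary path, the bounce. As in Eqs.~(\ref{dwell}) and
(\ref{tau0}), the interior of the atom is not resolved. The electron rests at $x=0$
except during one excursion $|t|<\tau$, on which
\begin{equation}\label{eom}
\ddot x=U'(x)+Kx,\qquad x(\pm\tau)=0,\qquad \tfrac12\dot x(\pm\tau)^2=U(0^+).
\end{equation}
The last condition expresses stationarity with respect to $\tau$. For the screened
barrier it reads $\dot x(\pm\tau)=0$.

By a bounce we mean a solution of Eq.~(\ref{eom}) which is even, is positive and
nonincreasing on $[0,\tau)$, and has $\ddot x$ square integrable there. This shape is
the usual one, since symmetric decreasing rearrangement cannot raise the action
\cite{LL}. The velocity is H\"older continuous with exponent $1/2$, so
$x-q_\omega=O(\omega^{-3/2})$, and the frequency integrals below converge by
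Eq.~(\ref{uv}). We show in Sec.~\ref{sec:exist} that a bounce exists. Our bounds hold
for every bounce, so uniqueness is not needed.

The electron emerges at rest at $x_e=x(0)$, having lost the energy
$\Delta E=-U(x_e)$ \cite{weiss,maile}. Let $\tau(a)$ be the time at which the path
has fallen from $x_e$ to $a$, so that $\tau(0)=\tau$. Since $B$ is stationary, raising
the potential by a small constant $V_c$ in the region $x>a$ changes $B$ by
$2V_c\tau(a)$. Thus $\tau(a)$ is the B\"uttiker--Landauer time, or Larmor alignment
time, in the presence of the bath. For $K=0$ it reduces to Eq.~(\ref{tau0}).

\subsection{Energy lost in tunneling}
Let $y=-\dot x$, which is odd and is nonnegative for $t>0$. For each frequency define
\begin{equation}
u(t)=\int_t^\infty e^{-\omega(s-t)}y(s)\,ds .
\end{equation}
Integration by parts gives $x-q_\omega=\frac12[u(t)+u(-t)]$. Since
$\dot u=\omega u-y$, we also have
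\begin{equation}
\frac{d}{dt}\left[u(t)u(-t)\right]=2\dot x\,(x-q_\omega).
\end{equation}
Multiplying Eq.~(\ref{eom}) by $\dot x$, and using $u(\tau)=0$ to fix the constant of
integration, we find
\begin{equation}\label{energy}
\tfrac12\dot x^2=U(x)+\tfrac12\int dc\;u(t)u(-t).
\end{equation}
At $t=0$ this gives
\begin{equation}\label{DE}
\Delta E=\tfrac12\int dc\;u(0)^2>0,\qquad\text{and hence}\quad x_e>x_2 .
\end{equation}
The gain of energy considered in Ref.~\cite{LK} therefore does not occur with the
coupling (\ref{Henv}) at zero temperature.

We now bound the last term of Eq.~(\ref{energy}). For $t\ge0$ put
$P(t)=\int_t^\infty e^{-\omega s}y\,ds$. Then $u(t)=e^{\omega t}P(t)\ge0$, and
\begin{equation}
u(-t)=e^{-\omega t}\left[P(t)-2\int_0^t\sinh(\omega s)\,y\,ds\right]
\le e^{-\omega t}P(t).
\end{equation}
It follows that $u(t)u(-t)\le P(t)^2$. Because $e^{-\omega s}$ decreases,
\begin{equation}
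P(t)\le e^{-\omega t}x(t),\qquad P(0)-P(t)\ge e^{-\omega t}\,[x_e-x(t)] .
\end{equation}
Together these give $P(t)\le P(0)\,x(t)/x_e$. As $P(0)=u(0)$, integration over the
bath yields
\begin{equation}\label{key}
\tfrac12\dot x^2\le U(x)+\Delta E\,\frac{x^2}{x_e^2}.
\end{equation}
No property of the barrier has been used, and the bath now enters only through the
exit point. Equation (\ref{energy}) and the weaker bound
$\frac12\dot x^2\le U+\Delta E$ are analogues of the Hamiltonian identities and
Modica estimates known for nonlocal equations \cite{modica}. The factor $x^2/x_e^2$ is
the refinement which lets us treat the whole barrier.

The right side of Eq.~(\ref{key}) is nonnegative on $[0,x_e]$ and vanishes at $x_e$.
Its slope there cannot be positive, so
\begin{equation}\label{slope}
2\Delta E\le-x_eU'(x_e).
\end{equation}
With Eq.~(\ref{shape}) this gives $Fx_e-I_p<\Delta E<Fx_e/2$. For every bath, then,
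\begin{equation}\label{loss}
0<\Delta E<I_p,\qquad x_2<x_e<2I_p/F .
\end{equation}

For Ohmic friction the frequency integrals are elementary:
\begin{equation}\label{ohmint}
\Delta E=\frac\gamma\pi\int_0^\tau\!\!\int_0^\tau\frac{y(t)y(s)}{t+s}\,dt\,ds,
\qquad (Kx)(0)=\frac{2\gamma}\pi\int_0^\tau\frac{y}{t}\,dt .
\end{equation}
From $4/(t+s)\le1/t+1/s$ and $\int_0^\tau y\,dt=x_e$ we get
$\Delta E\le x_e(Kx)(0)/4$. The path has its maximum at $t=0$, so
$(Kx)(0)=\ddot x(0)-U'(x_e)<F$. Hence $Fx_e-I_p<\Delta E<Fx_e/4$, and
\begin{equation}\label{lossohm}
\Delta E<I_p/3,\qquad x_e<4I_p/(3F)\qquad\text{(Ohmic, any $\gamma$)} .
\end{equation}
For helium the limit is about 8 eV. The estimate (\ref{phen}), in contrast, grows
without bound as $\gamma/F$.

\subsection{Traversal time through the screened barrier}
The bath has two competing effects. It moves the exit outwards, but it can also
increase the speed under the barrier. To compare them, define
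\begin{equation}
Q(X,s)=\frac{U(Xs)-s^2U(X)}{X^2},\qquad N(x)=2U-xU' .
\end{equation}
Since $N''=-xU'''\le0$, the function $N$ is concave. We have $N(0)\ge0$ and
$N(x_2)>0$, while Eq.~(\ref{slope}) states that $N(x_e)\ge0$. Thus $N>0$ on
$(0,x_e)$, and $N(Xs)\ge sN(X)$ for $0<s<1$. For $x_2\le X<x_e$ it follows that
\begin{equation}\label{Qmono}
\frac{\partial Q}{\partial X}=-\frac{N(Xs)-s^2N(X)}{X^3}
\le-\frac{s(1-s)N(X)}{X^3}<0 .
\end{equation}
Moreover $Q(x_e,s)>0$, because $(U/x^2)'=-N/x^3<0$ on $(0,x_e)$.

With $s=x/x_e$, Eq.~(\ref{key}) reads $\dot s^2\le2Q(x_e,s)$. Therefore
\begin{equation}
\tau(a)\ge\int_{a/x_e}^1\frac{ds}{\sqrt{2Q(x_e,s)}}
>\int_{a/x_2}^1\frac{ds}{\sqrt{2Q(x_2,s)}} .
\end{equation}
Since $U(x_2)=0$, the last integral equals $\tau_0(a)$. We conclude that
\begin{equation}\label{main}
\tau(a)>\tau_0(a)\qquad\text{for all $0\le a<x_2$ and every bath.}
\end{equation}

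Some condition on the barrier is necessary for this. A very slow oscillator merely
adds $cx^2/2$ to the potential. For a rectangular barrier this raises the speed
without moving the exit, and the time becomes shorter, as in
Refs.~\cite{konno,KLP}. The condition $U'''\ge0$ is what makes an atom behave in the
opposite way.

Beyond the barrier top $x_m$, the inequality $\tau(a)\ge\tau_0(a)$ does not even
depend on our treatment of the entrance. Suppose that $U$ is replaced for $x<x_m$ by
any smooth well with its bottom at zero energy, which the bounce approaches as
$|t|\to\infty$. The previous subsection still gives $x_e>x_2$ and
$\frac12\dot x^2\le U(x)-U(x_e)$. Put $L=x_e-x_m$ and $x=x_m+Ls$. Then
$\frac12\dot s^2\le\int_s^1ds'\,|U'(x_m+Ls')|/L$. The right side decreases with $L$,
because $-U'$ is concave and vanishes at $x_m$. Comparison with $L=x_2-x_m$ gives the
inequality for $a\ge x_m$.

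The delay can also be bounded in size. For Ohmic friction, Eq.~(\ref{ohmint}) gives
$F>(Kx)(0)\ge2\gamma x_e/(\pi\tau)$, so
\begin{equation}\label{lowerohm}
\tau>\frac{2\gamma x_2}{\pi F}.
\end{equation}
In weak fields $x_2\simeq I_p/F$. The traversal time then grows at least as $F^{-2}$,
compared with $F^{-1}$ for the isolated atom.

For an upper bound valid for any bath, let $\nu=\pi/\tau$ and
$I=\int_{-\tau}^\tau y\sin\nu t\,dt>0$. We multiply Eq.~(\ref{eom}) by $\cos\nu t$ and
integrate over $(-\tau,\tau)$. The three terms give
\begin{align}
\int\ddot x\cos\nu t\,dt&=-\nu I,\nonumber\\
\int U'(x)\cos\nu t\,dt&=\frac1\nu\int U''(x)\,y\sin\nu t\,dt\le\frac{U''(x_e)I}{\nu},\\
\int(x-q_\omega)\cos\nu t\,dt&=\frac{\nu I-2\omega q_\omega(\tau)}{\nu^2+\omega^2}
\le\frac{\nu I}{\nu^2+\omega^2}.\nonumber
\end{align}
In the last line we took the Fourier integral over the whole axis and removed the
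part with $|t|>\tau$, where $q_\omega=q_\omega(\tau)e^{-\omega(|t|-\tau)}$. Hence
$\nu^2+\tilde K(\nu)\ge|U''(x_e)|$. The left side increases from zero with $\nu$, and
$|U''|$ decreases with $x$. By Eq.~(\ref{loss}),
\begin{equation}\label{upper}
\tau\le\pi/\nu_*,\qquad\text{where}\quad\nu_*^2+\tilde K(\nu_*)=|U''(2I_p/F)| .
\end{equation}
The equation for $\nu_*$ has the form of the Grote--Hynes relation for a parabolic
barrier \cite{GH}.

\subsection{Existence of the tunneling path}\label{sec:exist}
The bounds just obtained allow us to show that a bounce exists for every bath. We use
the homotopy invariance of the Leray--Schauder degree \cite{deimling} in the following
form. Let a compact fixed-point problem depend continuously on $\mu\in[0,1]$, and let
$M$ be a compact and relatively open subset of its solution set. If $M$ contains
exactly one solution at $\mu=0$, and that solution is nondegenerate, then $M$ contains
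a solution at $\mu=1$.

Suppose first that $C=\int dc$ is finite. Replace $K$ by $\mu K$ and extend $U$
smoothly to $x<0$. For even paths which vanish for $|t|>\tau$, Eq.~(\ref{eom}) is
equivalent to
\begin{equation}\label{fixed}
x(t)=\int_t^\tau(s-t)\,[U'(x)+\mu Kx](s)\,ds,\qquad
\int_0^\tau[U'(x)+\mu Kx]\,ds=0 .
\end{equation}
After rescaling $t$ by $\tau$, this is a compact fixed-point problem for
$(x,\ln\tau)$ in $C[0,1]\times\mathbb R$. Let $M$ consist of its solutions with
$y\ge0$ on $[0,\tau]$.

The set $M$ is relatively open. Indeed, with
$G(t)=\frac12\int dc\,\omega e^{-\omega|t|}$, differentiation of the equation of
motion gives, for $0<t<\tau$,
\begin{equation}\label{yeq}
-\ddot y+[U''(x)+\mu C]\,y=\mu\int_0^\tau[G(t-s)-G(t+s)]\,y(s)\,ds\ge0 .
\end{equation}
Here $y(0)=y(\tau)=0$, and $y\not\equiv0$ since $U'(0)\neq0$. The strong maximum
principle and Hopf's lemma give $y>0$ inside the interval and
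$\dot y(0)>0>\dot y(\tau)$. By Eq.~(\ref{fixed}), nearby solutions are close in the
$C^2$ norm, so they share these properties.

The set $M$ is closed. It is also bounded, since Eqs.~(\ref{loss}), (\ref{main}) and
(\ref{upper}) give $0\le x\le2I_p/F$ and $\tau_0(0)\le\tau\le\pi/\nu_*$ for all $\mu$.
It is therefore compact. At $\mu=0$ its only element is the bounce of the isolated
atom. This solution is nondegenerate: the first equation in (\ref{fixed}) is then of
Volterra type and fixes $x$ in terms of $\tau$, and the second has the nonzero
$\tau$-derivative $U'(x_2)$. Hence a bounce exists at $\mu=1$.

If $C$ is infinite, as for Ohmic friction, we cut the bath off at $\omega=n$. The
bounds on $x_e$ and $\tau$ are uniform in $n$, and so is the bound (\ref{key}) on
$\dot x$. Multiplying Eq.~(\ref{yeq}) by $y$ and using $\tilde K\ge0$ gives
$\int\ddot x^2dt\le|U''(0)|\int\dot x^2dt$. A subsequence of the paths thus converges
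in $C^1$, with a uniform bound $|x-q_\omega|\le{\rm const}/(1+\omega^{3/2})$. By
Eq.~(\ref{uv}) we may pass to the limit in Eq.~(\ref{eom}). The limit is even and
nonincreasing for $t>0$, and has $x(0)\ge x_2$. With $\tau$ taken as its first zero,
it is a bounce.

\subsection{Average dwell time}
With the bath present, the electron density at a depth $X$ in the barrier falls off
as $e^{-W(X)}$. Here $W(X)$ is the least value of the action (\ref{action}) among
paths in $[0,x_2]$ which leave $0$, reach $X$ and return. As elsewhere in this work,
we include the bath in the exponent only, so that
\begin{equation}
\tau_D^{\rm env}=\int_0^{x_2}\frac{dx}{k(x)}\,e^{-W(x)} .
\end{equation}
Since $\tilde K\ge0$, we have $W\ge W_0$ for every bath.

Now suppose that $\tilde K(\nu)\le\gamma|\nu|$, which covers Ohmic friction with or
without a cutoff. As a trial path we take that of the isolated atom, with
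$|\dot x|=k(x)$, turned back at $X$. By the Cauchy--Schwarz inequality,
\begin{equation}
W(X)-W_0(X)\le\frac\gamma2\left[\int x^2dt\int\dot x^2dt\right]^{1/2}
=\gamma\left[\int_0^X\frac{x^2dx}{k}\int_0^Xk\,dx\right]^{1/2}.
\end{equation}
Let $k_m$ be the maximum of $k$ on $[0,X]$. The concave function $k^2$ lies above the
triangle with base $[0,X]$ and apex at this maximum. Hence
\begin{equation}\label{tent}
\int_0^X\frac{dx}{k}\le\frac{2X}{k_m},\qquad
\tfrac23Xk_m\le\int_0^Xk\,dx\le Xk_m ,
\end{equation}
and $W-W_0\le\sqrt2\,\gamma X^2$. Jensen's inequality now gives
\begin{equation}\label{dwellbound}
e^{-\sqrt2\,\gamma\langle x^2\rangle}\le\tau_D^{\rm env}/\tau_D\le1 ,
\end{equation}
where the average is taken with the normalized weight $e^{-W_0}dx/(k\tau_D)$.

The quantity $\langle x^2\rangle$ is the mean square penetration depth of the bound
electron. By Eq.~(\ref{tent}), $W_0(x)\ge\frac43k(1)x$ and
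$\int_0^xdx'/k\le2x/k(1)$ for $1\le x\le x_2$. As $F\to0$, $k(1)$ has a positive
limit, and $\tau_D$ is bounded below because $k\le\sqrt{2I_p}$. Therefore
$\langle x^2\rangle$ stays bounded, and $\tau_D^{\rm env}$ stays away from zero,
however wide the barrier becomes.

The prescription of Ref.~\cite{LK} behaves differently. It replaces $k^2$ in
Eq.~(\ref{dwell}) by $k_{\rm eff}^2=k^2+2\Delta E_{\rm ph}$. In the variable
$w=2\int k_{\rm eff}dx$, the resulting time for $\gamma>0$ is
\begin{equation}
\int\frac{e^{-w}\,dw}{2k_{\rm eff}^2}\le\frac1{4\Delta E_{\rm ph}},
\end{equation}
which tends to zero with $F$. The reason is that the loss for the whole barrier is
imposed already at the entrance, where almost all of $\tau_D$ is accumulated.

An exact argument, which does not neglect the prefactor, supports this conclusion for
finite $C$. Flatten the potential beyond the barrier top, so that the atom has a true
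ground state, with position variance $d^2$ and excitation gap $\delta$. Start the
electron in this state and the oscillators in their ground states about its mean
position. Initially $\langle H_{\rm env}\rangle$ exceeds its lowest possible value by
$Cd^2/2$. By energy conservation, the probability of finding the atom excited never
exceeds $Cd^2/(2\delta)$. The probability of finding the electron under the barrier,
which is the numerator of Smith's dwell time, therefore never changes by more than
$[Cd^2/(2\delta)]^{1/2}$. The width of the barrier does not appear in this bound.

\subsection{Ohmic friction in weak fields}
On the scale $x\sim I_p/F$ the barrier approaches the triangle $U=I_p-Fx$ as
$F\to0$. We finally treat this model, for which $U(0^+)=I_p$ in Eq.~(\ref{eom}).
Without friction its traversal time is the Keldysh time $\tau_K=\sqrt{2I_p}/F$
\cite{keldysh}.

Let $\Lambda$ be the operator which multiplies by $|\nu|$ in Fourier space. For
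functions $v(s)$ vanishing outside $(-1,1)$, define
\begin{equation}
\epsilon(g)=\min_{\int v\,ds=1}\int\left(v'^2+g\,v\Lambda v\right)ds .
\end{equation}
The minimizer is unique, hence symmetric and decreasing, and satisfies
$-v''+g\Lambda v=\epsilon$. The linear equation of motion is thus solved by
$x=F\tau^2v(t/\tau)/\epsilon$ with $g=\gamma\tau$, and
$B=2I_p\tau-F^2\tau^3/(2\epsilon)$. The function $\epsilon$ is smooth and concave,
with $\epsilon'=\int v\Lambda v\,ds$.

We multiply the equation for $v$ by $sv'$ and integrate. The friction term drops out,
because $\int v\Lambda v\,ds$ is invariant under dilations. This leaves
$2v'(1)^2=3\epsilon-g\epsilon'$, and the boundary condition in Eq.~(\ref{eom}) becomes
\begin{equation}\label{exact}
\frac{\tau_K^2}{\tau^2}=\frac{3\epsilon-g\epsilon'}{2\epsilon^2}.
\end{equation}
This has exactly one solution. Indeed, with $z=g\epsilon'/\epsilon\in[0,1)$, the
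function $g^2(3\epsilon-g\epsilon')/\epsilon^2$ runs from $0$ to $\infty$ with
derivative $(g/\epsilon)(6-6z+2z^2)-g^3\epsilon''/\epsilon^2>0$.

At $g=0$ the minimizer is $\frac34(1-s^2)$, which gives $\epsilon=3/2$ and
$\epsilon'=9/(4\pi)$. The semicircle $h=\sqrt{1-s^2}$ satisfies $\Lambda h=1$ on
$(-1,1)$ \cite{getoor}. Hence
$1=(\int v\Lambda h\,ds)^2\le(\pi/2)\int v\Lambda v\,ds$, and by concavity
\begin{equation}
\frac2\pi\le\epsilon'(g)\le\frac9{4\pi}.
\end{equation}
Both $\epsilon-3/2$ and $g\epsilon'$ therefore lie between $2g/\pi$ and $9g/(4\pi)$.
In this range the right side of Eq.~(\ref{exact}) decreases with each of them, so it
lies between its values at the two ends. We obtain
\begin{equation}\label{closed}
\frac\tau{\tau_K}=\frac{3+2b}{\sqrt{9+4b}},\qquad b=\frac{2\theta\gamma\tau}{\pi},
\qquad\text{for some }\ 1\le\theta\le\frac98 .
\end{equation}
The logarithmic derivative of the right side with respect to $b$ is less than $1/2$.
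Equation (\ref{closed}) thus fixes $\tau$ to within a factor $9/8$ for all $\gamma$
and $F$.

For weak friction, Eq.~(\ref{exact}) gives $\tau\simeq\tau_K(1+\gamma\tau_K/\pi)$.
For $g\to\infty$, smooth trial functions approaching $2h/\pi$ show that $\epsilon/g$
and $\epsilon'$ tend to $2/\pi$. Consequently
\begin{equation}
\tau\simeq\frac{4\gamma I_p}{\pi F^2},\qquad
B\simeq\frac{4\gamma I_p^2}{\pi F^2}\qquad(\gamma\tau_K\gg1),
\end{equation}
in place of the familiar exponent $2(2I_p)^{3/2}/(3F)$.

The triangle also shows that the bounds on the energy loss leave little room. For
$g\to\infty$ we have $v\to2h/\pi$ in mean square and $Fx_e\simeq2I_pv(0)$. The loss
is then asymptotically at least $(4/\pi-1)I_p\simeq0.27I_p$, compared with the bound
$I_p/3$. For a single oscillator with $\omega\to0$ and $c<F^2/(2I_p)$, the exit is the
smaller root of $I_p-Fx+cx^2/2=0$. It approaches $2I_p/F$ as $c\to F^2/(2I_p)$, so
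the upper limits in Eq.~(\ref{loss}) are approached.

\section{Summary}
The phenomenological friction of Ref.~\cite{LK} has been replaced by an arbitrary
oscillator bath, with the screened helium barriers kept in full. A tunneling path
exists for every bath, and its traversal time is always longer than in the isolated
atom. The electron always loses energy, by less than $I_p$ in general and by less
than $I_p/3$ for Ohmic friction. The average dwell time decreases, as found in
Ref.~\cite{LK}, but for Ohmic friction the decrease is controlled by the penetration
depth and not by the width of the barrier. In weak fields it is the traversal time
which is strongly affected, its growth changing from $F^{-1}$ to at least $F^{-2}$.

These results concern a static field, zero temperature, a bath coupled linearly to
the position, and the leading semiclassical order. They do not cover coupling to the
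momentum, which can enhance tunneling \cite{maile}. Nor do they decide which time
concept, if any, an attoclock measures.

\end{document}
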